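\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\pom}{\partial\Omega}
\newcommand{\bom}{\overline\Omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of global regularity]
{A short proof of global regularity for the Monge-Amp\`ere equation with natural boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Chen, Liu and Wang that convex solutions of
$\det D^2u=f$, $Du(\Om)=\Om^*$, are $C^{2,\alpha}$ up to the boundary when the domains are convex and $C^{1,1}$, and $f$ is positive and $C^\alpha$.
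The proof rests on a monotonicity formula of first order and uses no blow-up.
It applies equally to $C^{1,\alpha}$ boundaries, and it also yields the global $W^{2,p}$ estimate for arbitrary convex domains and continuous $f$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the regularity up to the boundary of convex solutions to the Monge-Amp\`ere equation
\begin{equation}\label{MA}
\det D^2u=f\quad\text{in }\Om,
\end{equation}
with the natural boundary condition
\begin{equation}\label{BC}
Du(\Om)=\Om^*.
\end{equation}
Throughout, $\Om$ and $\Om^*$ are bounded convex domains in $\R^n$, and $f\in C^0(\bom)$ satisfies $\lambda^{-1}\le f\le\lambda$ for a constant $\lambda\ge1$.
By a solution we mean a convex function whose gradient pushes $f\,dx$ forward to the Lebesgue measure on $\Om^*$. This includes classical and Alexandrov solutions.
We fix the additive constant by $\inf_\Om u=0$.

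The map $Du$ is the optimal transport for the quadratic cost, and Brenier \cite{Br} showed that it exists and is unique when $\int_\Om f=|\Om^*|$.
Caffarelli \cite{C92a,C92} proved that it is H\"older continuous in $\bom$.
For uniformly convex domains, higher global regularity is due to Delano\"e \cite{D}, Caffarelli \cite{C96} and Urbas \cite{U}, and the $W^{2,p}$ estimate to Chen and Figalli \cite{CF}.
Chen, Liu and Wang \cite{CLW} removed the uniform convexity and obtained the $C^{2,\alpha}$ and $W^{2,p}$ estimates for convex domains of class $C^{1,1}$.
Their proof goes through the uniform density of centred sub-level sets, a tangential $C^{1,1-\eps}$ estimate, and a long blow-up argument for the obliqueness.
In the plane and for constant $f$, Savin and Yu \cite{SY} obtained the $W^{2,p}$ estimate for all convex domains.

A shorter route was found by Collins and Tong \cite{CT}, who also relaxed $C^{1,1}$ to $C^{1,\alpha}$.
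They proved a monotonicity formula, related to one of Yuan \cite{Y}, for the measure of the sets $\{(x-z)\cdot(Du(x)-Du(z))<r^2\}$.
Its derivation involves $D^2u$, so it is first carried out for the smooth solutions of \cite{U} and then extended by approximation.
Together with the compactness of affinely normalised solutions, it shows that blow-up limits are homogeneous.
This leads to the $C^{1,1-\eps}$ and $W^{2,p}$ estimates for Dini continuous $f$, and to the obliqueness.
Chen, Li and Wang \cite{ChLW} reached all continuous $f$ by analysing blow-up limits which collapse to a lower dimension, and Hong and Wang \cite{HW} extended the method of \cite{CT} to other costs.

We show here that no blow-up is needed. We give a direct proof of the following theorem, which contains the main theorem of \cite{CLW}, since $C^{1,1}$ boundaries are $C^{1,\alpha}$.

\begin{theorem}[\cite{CLW,CT}]\label{T1}
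Let $\alpha\in(0,1)$. If $\pom,\pom^*\in C^{1,\alpha}$ and $f\in C^\alpha(\bom)$, then the solution of \eqref{MA}, \eqref{BC} satisfies
\[
\|u\|_{C^{2,\alpha}(\bom)}\le C,
\]
with $C$ determined by $n,\alpha,\lambda,\|f\|_{C^\alpha(\bom)},\Om$ and $\Om^*$.
\end{theorem}

The second theorem of \cite{CLW} comes at little extra cost, in the general form found in \cite{ChLW}.

\begin{theorem}[\cite{CLW,ChLW}]\label{T2}
With no regularity assumption on $\pom$ and $\pom^*$, the solution of \eqref{MA}, \eqref{BC} satisfies
\[
\|u\|_{W^{2,p}(\Om)}\le C
\]
for every $p\in[1,\infty)$, with $C$ determined by $n,p,\lambda,\Om,\Om^*$ and the modulus of continuity of $f$.
\end{theorem}

Denote $\ell_z(x)=u(z)+Du(z)\cdot(x-z)$. Both theorems are derived from the next estimate, which also needs no regularity of the boundaries.

\begin{lemma}\label{key}
For every $\eps\in(0,1)$ there are constants $c,C>0$ such that, for all $x,z\in\bom$,
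\begin{equation}\label{H}
u(x)-\ell_z(x)\ge c|x-z|^{2+\eps},\qquad |Du(x)-Du(z)|\le C|x-z|^{1-\eps}.
\end{equation}
\end{lemma}

This estimate is known from \cite{CT,ChLW}. The new point is its proof.
Suppose for the moment that $f\equiv1$, $u(0)=0$ and $Du(0)=0$, and let $v$ be the Legendre transform of $u$.
One integration by parts along rays, in each domain, shows that
\begin{equation}\label{mono0}
t\longmapsto t^{n/2}\Big(\int_\Om e^{-tu}\,dx+\int_{\Om^*}e^{-tv}\,dy\Big)
\end{equation}
is nondecreasing. Only first derivatives of $u$ occur, so no approximation is required.
The function \eqref{mono0} is bounded, and its derivative controls $u-v(Du)=2u-x\cdot Du$, which is the error in Euler's identity for functions homogeneous of degree two.
The same integration by parts with the weight $|x\cdot\xi|$ then bounds from below the width of $\{u<h\}$ in every direction $\xi$, and Lemma \ref{key} follows.
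After that, the obliqueness is obtained by evaluating \eqref{H} at a single point.

The only result on boundary regularity that we quote is Caffarelli's $C^{1,\delta}$ theorem, from which \cite{CLW,CT,ChLW} also start.
Several ideas, however, are borrowed.
The use of a monotone scale invariant mass, obtained from the convexity of both domains, is due to Collins and Tong, as is the plan of proving \eqref{H} before the obliqueness.
The observation that a continuous density produces errors which are small on average over scales is from \cite{ChLW}.
The role of Euler's identity is familiar from Weiss's formula \cite{W}.
In the last section, the reflection and comparison argument, and the device of running it twice, are adapted from \cite[\S6]{CLW}; the summation over scales follows Jian and Wang \cite{JW}, and the covering argument follows Savin \cite{S}.

We proceed as follows.
The monotonicity formula is proved in \S\ref{s2}, and Lemma \ref{key} in \S\ref{s3}.
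The obliqueness is deduced in \S\ref{s4}, and the two theorems in \S\ref{s5}.

\section{A monotonicity formula}\label{s2}

The letters $c,C$ denote positive constants which depend only on the data listed in the theorems, and on $\eps$ when it is present. They never depend on the base point $z$.
We write $X\approx Y$ if $cY\le X\le CY$.
In this section and the next, the boundaries are not assumed to be regular and $f$ is only continuous.

Let $v(y)=\sup_{x\in\Om}(x\cdot y-u(x))$. We recall Caffarelli's theorem \cite{C92a,C92,C96}; see also \cite{JS}, and \cite[\S\S2--3]{ChLW} for the form stated here.

\begin{lemma}[Caffarelli]\label{caf}
We have $u\in C^1(\bom)$ and $v\in C^1(\overline{\Om^*})$.
The map $Du:\bom\to\overline{\Om^*}$ is a homeomorphism with inverse $Dv$, and it maps $\pom$ onto $\pom^*$.
Moreover, there are $c,\delta>0$, depending only on $n,\lambda,\Om,\Om^*$, such that
\begin{equation}\label{strict}
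u(x)-\ell_z(x)\ge c|x-z|^{1+1/\delta}\qquad\forall\ x,z\in\bom.
\end{equation}
\end{lemma}

In particular $|Du(E)|=\int_Ef$ for Borel sets $E\subset\Om$, so $u$ is an Alexandrov solution of \eqref{MA}.

Fix $z\in\bom$. After a translation and the subtraction of $\ell_z$, we may assume that
\begin{equation}\label{norm}
z=0,\qquad u(0)=0,\qquad Du(0)=0.
\end{equation}
Then $0\in\bom\cap\overline{\Om^*}$ and $u,v\ge0$. For $t\ge1$ denote
\[
S=\{x\in\Om: u(x)<1/t\},\qquad a(x)=t\,u(x),\qquad b(x)=t\,v(Du(x)).
\]
The Legendre identity reads
\begin{equation}\label{leg}
a+b=t\,x\cdot Du(x).
\end{equation}
Unless another domain is shown, integrals are taken over $\Om$ with respect to $dx$.

\begin{lemma}\label{elem}
Let $N$ be a seminorm on $\R^n$ and $k\in\{0,1,2\}$, with $N^0=1$. Then
\begin{align}
\int N^k(a+b)e^{-a}&\le(n+k)\int N^ke^{-a},\label{ray}\\
\int N^ke^{-a}&\approx|S|\,\sup_SN^k,\label{mom}\\
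|S|&\le Ct^{-n/2}.\label{vol}
\end{align}
\end{lemma}

\begin{proof}
Since $\Om$ is convex and $0\in\bom$, the ray in a unit direction $\theta$ meets $\Om$ in a segment $\{r\theta:0<r<R\}$, possibly empty. By \eqref{leg},
\[
\int_0^R(n+k-a-b)\,e^{-a}\,r^{n+k-1}\,dr=\Big[r^{n+k}e^{-a(r\theta)}\Big]_0^R\ge0.
\]
Multiplying by $N(\theta)^k$ and integrating in $\theta$, we obtain \eqref{ray}.

By convexity, $\{a<j\}\subset jS$ for $j=1,2,\dots$. Hence
\[
\int N^ke^{-a}\le\sum_{j\ge1}e^{1-j}j^{n+k}\,|S|\,\sup_SN^k.
\]
Conversely, let $N$ attain its maximum over $\overline S$ at $q$.
The set $\frac34q+\frac14S$ lies in $S$ and has volume $4^{-n}|S|$, and on it $N\ge\frac12N(q)$ and $a<1$. This proves \eqref{mom}.

By John's lemma, $x_0+TB_1\subset S\subset x_0+nTB_1$ for a point $x_0$ and a symmetric positive matrix $T$.
Since $0\le u\le1/t$ in $S$, convexity gives $|TDu|\le2/t$ in $E=x_0+TB_{1/2}$. Therefore
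\[
c\det T\le\int_Ef=|Du(E)|\le Ct^{-n}(\det T)^{-1},
\]
and \eqref{vol} follows.
\end{proof}

We now introduce
\[
A(t)=\int_\Om e^{-tu}\,dx,\qquad A^*(t)=\int_{\Om^*}e^{-tv}\,dy,\qquad Z=f(0)A+A^*,
\]
and define $\sigma=\sigma(t)\ge0$ by
\[
\sigma^2=\frac1A\int(a-b)_+^2\,e^{-a}.
\]
Below, $o(1)$ stands for a bounded quantity which tends to zero as $t\to\infty$, at a rate depending only on the data.

\begin{lemma}\label{mono}
For $t\ge1$ we have $Z\le Ct^{-n/2}$ and
\begin{equation}\label{mf}
t\frac{d}{dt}\log\big(t^{n/2}Z\big)\ge c\sigma^2-o(1).
\end{equation}
\end{lemma}

\begin{proof}
The proof of \eqref{ray} applies equally to $v$ in $\Om^*$.
Taking $k=0$ in both domains, and substituting $y=Du(x)$ in the second, we find $A^*=\int e^{-b}f$ and
\begin{equation}\label{two}
\int(a+b)e^{-a}\le nA,\qquad\int(a+b)e^{-b}f\le nA^*.
\end{equation}
By the second inequality, the set $\{a>2n\}$ carries at most half of the integral $\int e^{-b}f$.
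Thus $A^*\le2\lambda|\{a\le2n\}|\le CA$.
It follows that $Z\approx A$, and $Z\le Ct^{-n/2}$ by \eqref{mom} and \eqref{vol}.

Since $tA'=-\int ae^{-a}$ and $t(A^*)'=-\int be^{-b}f$, the inequalities \eqref{two} can be written as
\[
nA+2tA'\ge\int(b-a)e^{-a},\qquad nA^*+2t(A^*)'\ge\int(a-b)e^{-b}f.
\]
Multiplying the first by $f(0)$ and adding the second, we get
\begin{equation}\label{sum}
nZ+2tZ'\ge\int(b-a)(e^{-a}-e^{-b})f-\int|f-f(0)|\,(a+b)e^{-a}.
\end{equation}
The first integral is at least $\lambda^{-1}\sigma^2A$, because
\[
(b-a)(e^{-a}-e^{-b})=(a-b)(e^{a-b}-1)e^{-a}\ge(a-b)_+^2e^{-a}.
\]
For the second, given $\tau>0$ we have $|f(x)-f(0)|\le\tau+C_\tau|x|$.
By \eqref{ray} and \eqref{mom} with $N(x)=|x|$ and $k=0,1$, this integral is at most
\[
\big(n\tau+CC_\tau\sup_S|x|\big)A.
\]
By \eqref{strict}, $\sup_S|x|\le Ct^{-\delta/(1+\delta)}$. As $\tau$ is arbitrary, the second integral is $o(1)A$.
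Dividing \eqref{sum} by $2Z\approx A$, we obtain \eqref{mf}.
\end{proof}

When $f$ is constant, the last integral in \eqref{sum} vanishes. This is the monotonicity of \eqref{mono0}.

\section{Global $C^{1,1-\eps}$ regularity}\label{s3}

\begin{proof}[Proof of Lemma \ref{key}]
We keep the normalisation \eqref{norm}. Since $Z(1)\ge c$ and $t^{n/2}Z\le C$, integration of \eqref{mf} gives
\[
\int_1^t\sigma^2(s)\,\frac{ds}s\le C+o(1)\log t.
\]
By the Cauchy-Schwarz inequality, for every $\eps>0$,
\begin{equation}\label{avg}
\int_1^t\sigma(s)\,\frac{ds}s\le C_\eps+\eps\log t\qquad\forall\ t\ge1.
\end{equation}

For a unit vector $\xi$, let
\[
W(t)=\int|x\cdot\xi|\,e^{-tu}.
\]
We apply Lemma \ref{elem} with $N(x)=|x\cdot\xi|$. By \eqref{ray} with $k=1$, the Cauchy-Schwarz inequality, and \eqref{mom} with $k=0,1,2$,
\begin{align*}
(n+1)W+2tW'&\ge\int|x\cdot\xi|\,(b-a)e^{-a}\\
&\ge-\sigma A^{1/2}\Big(\int|x\cdot\xi|^2e^{-a}\Big)^{1/2}\ge-C\sigma W.
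\end{align*}
That is,
\[
t\frac d{dt}\log\big(t^{(n+1)/2}W\big)\ge-C\sigma.
\]
Since $W(1)\ge c$, we infer from \eqref{avg} that $W\ge c\,t^{-(n+1)/2-\eps}$ for any given $\eps>0$. Hence, by \eqref{mom} and \eqref{vol},
\[
\sup_S|x\cdot\xi|\ge c\,t^{-1/2-\eps}\qquad\text{for every unit vector }\xi.
\]

As $0\in\overline S$, this is a lower bound for every width of $S$, and so for every semi-axis of its John ellipsoid.
By \eqref{vol}, the product of the semi-axes is at most $Ct^{-n/2}$. Therefore
\[
\diam S\le Ct^{-1/2+(n-1)\eps}\qquad\forall\ t\ge1.
\]
Since $\Om$ is bounded, it follows that $|x|\le Cu(x)^{1/2-(n-1)\eps}$ in $\bom$ for all small $\eps>0$.
Renaming $\eps$, we obtain the first inequality of \eqref{H}.

By convexity, $u(x)-\ell_z(x)\le(x-z)\cdot(Du(x)-Du(z))$. So we also have
\begin{equation}\label{low}
|Du(x)-Du(z)|\ge c|x-z|^{1+\eps}.
\end{equation}
Now $v$ solves a problem of the same type, with the domains interchanged and with $1/f(Dv)$ in place of $f$.
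This function lies between $\lambda^{-1}$ and $\lambda$, and its modulus of continuity is controlled by \eqref{low}.
Applying \eqref{low} to $v$ at the points $Du(x)$ and $Du(z)$, we get
\[
|x-z|\ge c|Du(x)-Du(z)|^{1+\eps}.
\]
This implies the second inequality of \eqref{H}.
\end{proof}

\section{Uniform obliqueness}\label{s4}

Assume in this section that $\pom,\pom^*\in C^{1,\alpha}$. Then there is a constant $L$ such that, at every $z\in\pom$ with inner unit normal $\nu$,
\begin{equation}\label{bd}
\{x:(x-z)\cdot\nu>L|x-z|^{1+\alpha}\}\subset\Om\subset\{x:(x-z)\cdot\nu>0\},
\end{equation}
and likewise for $\Om^*$. Note that for large $L$ the set on the left lies in a small ball about $z$.

\begin{lemma}\label{obl}
Let $\nu$ and $\nu^*$ be the inner unit normals of $\Om$ at $z\in\pom$ and of $\Om^*$ at $Du(z)$. Then $\nu\cdot\nu^*\ge c>0$.
\end{lemma}

\begin{proof}
Normalise as in \eqref{norm}, so that $\nu^*\cdot Du\ge0$ in $\Om$.
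Let $K=4L+2$, and let $r>0$ satisfy $Kr^\alpha\le\frac12$. Suppose that $\nu\cdot\nu^*\le r^\alpha$, and consider the point
\[
x=-r\nu^*+Kr^{1+\alpha}\nu.
\]
We have $r/2\le|x|\le2r$ and $x\cdot\nu\ge(K-1)r^{1+\alpha}>L|x|^{1+\alpha}$. Hence $x\in\Om$ by \eqref{bd}.
Using \eqref{H} with $\eps=\alpha/4$, we obtain
\[
cr^{2+\eps}\le u(x)\le x\cdot Du(x)\le Kr^{1+\alpha}|Du(x)|\le Cr^{2+\alpha-\eps}.
\]
This is impossible for a sufficiently small $r$, depending only on the data. For that $r$ we have $\nu\cdot\nu^*>r^\alpha$.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{s5}

Besides the interior Schauder estimate for linear equations \cite[Chapter 6]{GT}, we use four classical facts.
In the first three, $G$ is a bounded convex domain containing a ball of radius $r$, and $f_0\in[\lambda^{-1},\lambda]$ is a constant.

\begin{itemize}
\item[(a)] \emph{Comparison principle} \cite[Chapter 1]{G}. If $\phi,\psi\in C^0(\overline G)$ are convex and $\det D^2\phi\le\det D^2\psi$ in the Alexandrov sense, then $\phi-\psi$ attains its minimum on $\p G$.

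\item[(b)] \emph{Pogorelov's interior estimates} \cite{F,G}. The problem $\det D^2w=f_0$ in $G$, $w=0$ on $\p G$, has a unique convex solution $w\in C^0(\overline G)\cap C^\infty(G)$. With $m=-\min w$,
\[
|D^kw|\le C(n,\lambda)\,mr^{-k}\quad\text{in }\{w\le-m/2\},\qquad k=2,3,4.
\]

\item[(c)] \emph{Caffarelli's interior estimate} \cite{C90}, needed only for Theorem \ref{T2}. For $p<\infty$ there is $\omega_p>0$, depending on $n$ and $p$, with the following property. If $w$ is convex, $w=0$ on $\p G$, $m=-\min w$, and $|f_0^{-1}\det D^2w-1|\le\omega_p$ in $G$, then
\[
\int_{\{w<-m/2\}}|D^2w|^p\le C(n,\lambda,p)\,(mr^{-2})^p\,|G|.
\]

\item[(d)] \emph{Campanato's criterion} \cite{Ca}. Let $\gamma\in(0,1)$. Suppose that for all $z\in\bom$ and $\rho\le\rho_0$ there is a polynomial $P$ of degree at most two with $|u-P|\le K\rho^{2+\gamma}$ in $\Om\cap B_\rho(z)$. Then
$\|u\|_{C^{2,\gamma}(\bom)}\le C(n,\gamma,\rho_0,\Om)(K+\sup|u|)$.
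\end{itemize}

The estimates (b) and (c) are usually stated for $B_1\subset G\subset B_n$, in which case $m\approx1$.
In general, take an affine map $T$ with $B_1\subset T(G)\subset B_n$ and apply them to $|\det T|^{2/n}w\circ T^{-1}$, noting that the linear part of $T$ has norm at most $n/r$.

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $\eps<1/(2n+3p)$, and $d_0\le1$ such that $|f(x)/f(z)-1|\le\omega_p$ whenever $|x-z|\le d_0$.
For $z\in\Om$ let $d=d(z)=\min\{\dist(z,\pom),d_0\}$.
By \eqref{H} we can choose $h\approx d^{2+\eps}$ and then $r\approx d^{1+2\eps}$ so that
\[
B_r(z)\subset\{u-\ell_z<h/2\},\qquad G:=\{u-\ell_z<h\}\subset B_{d/2}(z).
\]
Applying (c) to $u-\ell_z-h$, we find
\[
\int_{B_r(z)}|D^2u|^p\le Cd^{\,n-3p\eps}.
\]
For $j\ge0$, the layer $\{2^{-j-1}d_0<d\le2^{-j}d_0\}$ can be covered by at most $C2^{-j}2^{jn(1+2\eps)}$ such balls, centred in the layer.
So it contributes at most $C2^{-j(1-2n\eps-3p\eps)}$ to $\int_\Om|D^2u|^p$, and these bounds are summable in $j$.
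\end{proof}

From now on we work under the hypotheses of Theorem \ref{T1}.
The next lemma approximates $u$ at every point and every scale by a smooth solution.
It will be used twice, the second time with $\eps=0$.

\begin{lemma}\label{app}
Assume that \eqref{H} holds for some $\eps\in[0,\alpha/48]$. Then there are $r_0,C>0$ such that for each $z\in\bom$ one can find a function $U$ on $\R^n$, equal to $u$ in $\Om$, with the following property.
For every $r\le r_0$ there is a smooth convex function $w$ in $B_r(z)$ satisfying
\begin{equation}\label{appr}
\begin{gathered}
\det D^2w=f(z),\qquad|w-U|\le Cr^{2+\alpha-8\eps},\\
|D^kw|\le Cr^{2-k-\eps}\quad(k=2,3,4).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Let $z_0\in\pom$ be a boundary point nearest to $z$.

\smallskip
\emph{Step 1.} Suppose that $|z-z_0|\le r$. We prove \eqref{appr} in the ball $B_r(z_0)$, with $5\eps$ in place of $8\eps$.

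Normalise as in \eqref{norm} at the point $z_0$, and rotate so that $\nu=e_n$. Write $x=(x',x_n)$.
The shear $Tx=(x',0)+x_n\nu^*/(\nu\cdot\nu^*)$ has determinant one, and $\|T\|+\|T^{-1}\|\le C$ by Lemma \ref{obl}.
Replacing $u$ by $u\circ T$, we may therefore assume that $\nu=\nu^*=e_n$. This changes radii, and the constants in \eqref{H} and \eqref{bd}, by bounded factors only.
Now $\Om\subset\{x_n>0\}$, and \eqref{bd} for $\Om^*$ gives
\begin{equation}\label{neu}
u_n\ge0\ \text{ in }\Om,\qquad u_n\le L|Du|^{1+\alpha}\ \text{ on }\pom.
\end{equation}
Let $\pi$ be the nearest point projection onto $\bom$, and define
\[
U(x)=u\big(\pi(x',|x_n|)\big).
\]
Returning to the original coordinates and adding back $\ell_{z_0}$, we get the function $U$ of the lemma. It equals $u$ in $\Om$ and does not depend on $r$.

By \eqref{H}, $c|x|^{2+\eps}\le u\le C|x|^{2-\eps}$. So we can choose $h=C_1r^{2-\eps}$ and $R=C_2r^{1-\eps}\ge r$ such that
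\begin{equation}\label{hR}
u\le h/4\ \text{ in }\Om\cap B_{2r},\qquad u>h\ \text{ in }\Om\setminus B_R.
\end{equation}
Let $\eta=L(4R)^{1+\alpha}$. Then $\eta\le Cr^{1+\alpha-2\eps}\le r$ if $r_0$ is small.
For $x\in B_{2R}$, the point $\hat x=(x',|x_n|+\eta)$ lies in $\Om$ by \eqref{bd}, and $|x|\le|\hat x|\le|x|+r$. Set
\[
V(x)=u(\hat x),\qquad G=\{x\in B_{2R}:V(x)<h\}.
\]
The function $V$ is even in $x_n$, and it is convex because $u_n\ge0$. By \eqref{hR}, $B_r\subset G\subset B_R$ and $V\le h/4$ in $B_r$.
Since $\pi$ is $1$-Lipschitz and fixes $0$ and $\hat x$,
\begin{equation}\label{UV}
|U-V|\le\eta\sup_{\Om\cap B_{2r}}|Du|\le Cr^{2+\alpha-3\eps}\quad\text{in }B_r.
\end{equation}
For $|x'|\le R$, the segment from $(x',0)$ to $(x',\eta)$ meets $\pom$. Hence \eqref{neu} and \eqref{H} give
\begin{equation}\label{kap}
u_n(x',\eta)\le CR^{(1-\eps)(1+\alpha)}+C\eta^{1-\eps}<\kappa:=C_3R^{(1-\eps)(1+\alpha)}.
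\end{equation}

Let $w$ solve $\det D^2w=f(z)$ in $G$, $w=0$ on $\p G$. By uniqueness, $w$ is even in $x_n$.
Denote $\omega=\sup_{\Om\cap B_{3R}}|f/f(z)-1|\le CR^\alpha$. We claim that
\begin{equation}\label{cmp}
(1+\omega)w-\kappa R\le V-h\le(1-\omega)w\quad\text{in }G.
\end{equation}
The Monge-Amp\`ere measure of $V$ has density $f(\hat x)$ off the plane $\{x_n=0\}$, and is nonnegative on that plane. So the upper bound follows from (a).
For the lower bound, let
\[
\psi=V-\kappa x_n-(1+\omega)w,\qquad G^+=G\cap\{x_n>0\}.
\]
By (a), the minimum of $\psi$ over $\overline{G^+}$ is attained on $\p G^+$.
It is not attained on $G\cap\{x_n=0\}$, where $w_n=0$ and so $\psi_n<0$ by \eqref{kap}.
Hence it is attained on $\p G$, where $\psi\ge h-\kappa R$.
This gives the lower bound in $G^+$, and by symmetry in $G$.

Let $m=-\min w$. Since $V\ge0$, the upper bound in \eqref{cmp} shows that $m\le h/(1-\omega)\le\frac54h$ for small $r_0$. Thus
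\begin{equation}\label{err}
|V-h-w|\le\omega m+\kappa R\le Cr^{2+\alpha-5\eps}\quad\text{in }G.
\end{equation}
The right hand side is at most $Cr^{\alpha-4\eps}h$. So, for small $r_0$, we have $w\le-\frac23h\le-m/2$ in $B_r$, and (b) yields
\[
|D^kw|\le Chr^{-k}\le Cr^{2-k-\eps}\quad\text{in }B_r,\qquad k=2,3,4.
\]
By \eqref{UV} and \eqref{err}, $w+h$ is the required function.

\smallskip
\emph{Step 2.} Normalise as in \eqref{norm} at $z$ itself, and choose $h$ and $R$ as in \eqref{hR}.
Suppose first that $|z-z_0|\ge2R$. Then no reflection is needed: we take $V=u$, $G=\{u<h\}$ and $\kappa=0$.
Both inequalities in \eqref{cmp} follow from (a), and the last paragraph of Step 1 is unchanged. Since $U=u$ in $B_r(z)$, we obtain \eqref{appr}.

If instead $|z-z_0|<2R$, then $B_r(z)\subset B_{3R}(z_0)$, and we apply Step 1 with $3R$ in place of $r$.
As $r\le3R\le Cr^{1-\eps}$ and $(1-\eps)(2+\alpha-5\eps)\ge2+\alpha-8\eps$, we again obtain \eqref{appr}.
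\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We first bound $D^2u$. By Lemma \ref{key}, we may apply Lemma \ref{app} with $\eps=\alpha/48$.
Given $z\in\bom$ and $r\le r_0$, let $P$ be the second order Taylor polynomial of $w$ at $z$, and let $\rho=r^{1+\alpha/3}$. In $\Om\cap B_\rho(z)$ we have
\[
|u-P|\le Cr^{2+\alpha-8\eps}+C\rho^3r^{-1-\eps}\le Cr^{2+5\alpha/6}=C\rho^{2+\gamma},\qquad\gamma=\frac{\alpha}{6+2\alpha}.
\]
By (d), $\|u\|_{C^{2,\gamma}(\bom)}\le C$. Together with the equation, this gives $cI\le D^2u\le CI$. Hence \eqref{H} holds with $\eps=0$.

Now apply Lemma \ref{app} with $\eps=0$. Fix $z\in\bom$, let $r_j=2^{-j}r_0$, and let $w_j$ be the function in \eqref{appr} for $r=r_j$.
Then $cI\le D^2w_j\le CI$. In $B_{r_{j+1}}(z)$ the difference $\phi_j=w_{j+1}-w_j$ satisfies $|\phi_j|\le Cr_j^{2+\alpha}$ and
\[
M^{kl}D_{kl}\phi_j=0,\qquad M=\int_0^1\operatorname{cof}\big(sD^2w_{j+1}+(1-s)D^2w_j\big)\,ds.
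\]
This equation is uniformly elliptic, and $r_j|DM|+r_j^2|D^2M|\le C$ by \eqref{appr}.
The interior Schauder estimate gives $|D^3\phi_j|\le Cr_j^{\alpha-1}$ in $B_{r_{j+2}}(z)$. Since $\alpha<1$, we obtain
\[
|D^3w_j|\le|D^3w_0|+C\sum_{i<j}r_i^{\alpha-1}\le Cr_j^{\alpha-1}\quad\text{in }B_{r_{j+1}}(z).
\]
The second order Taylor polynomial $P_j$ of $w_j$ at $z$ therefore satisfies
\[
|u-P_j|\le|u-w_j|+|w_j-P_j|\le Cr_j^{2+\alpha}\quad\text{in }\Om\cap B_{r_{j+1}}(z).
\]
By (d), $\|u\|_{C^{2,\alpha}(\bom)}\le C$.
\end{proof}

\begin{remark}
Theorem \ref{T1} also covers a positive target density $g\in C^\alpha(\overline{\Om^*})$, as in \cite{CT}.
Indeed, $Du$ is H\"older continuous by \cite{C92}, and hence so is the right hand side $f/g(Du)$.
One application of the theorem, with a smaller exponent, shows that $Du$ is Lipschitz. Then $f/g(Du)\in C^\alpha(\bom)$, and a second application gives $u\in C^{2,\alpha}(\bom)$.
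\end{remark}

\end{document}
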